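\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\spec}{\mathrm{spec}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{The hard sphere model in high dimensions at large fugacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds on the expected packing density, the pressure and the entropy of the hard sphere model in $\R^d$. For spheres of volume $1$ and fugacity $d2^{-d}\le\lam\le d^{d/4}$, the expected density is at least $(1-o_d(1))\log(2^d\lam)\,2^{-d}$, which is the value predicted for the liquid phase. This extends bounds of Jenssen, Joos and Perkins and of Gil Fern\'andez, Kim, Liu and Pikhurko, which stop growing at $\lam=3^{-d/2}$ and $\lam=2^{-d/2}$. For $\lam\ge d^{(1/2+\eps)d}$ the expected density is $\Omega(d^22^{-d})$. We also show that the entropy is asymptotically at least the predicted liquid value up to density $\frac12 d\log d\cdot 2^{-d}$, and exceeds it beyond that point. So the liquid formula fails in equilibrium no later than at half the predicted density of the ideal glass transition.
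\end{abstract}

\maketitle

\section{Dense and typical sphere packings in high dimensions}

Let $\theta(d)$ be the supremum of the densities of packings of $\R^d$ by congruent balls. A packing with no room for another ball has density at least $2^{-d}$, and all known improvements on this are by polynomial factors. Rogers~\cite{Rogers} gained a factor of order $d$, and Venkatesh~\cite{Venkatesh} a further $\log\log d$ in some dimensions. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} reached $(\frac12-o_d(1))d\log d\cdot2^{-d}$ with disordered packings. Klartag~\cite{Klartag} then found lattice packings of density $\Omega(d^22^{-d})$. The current record is $\Omega(d^2\log\log d\cdot 2^{-d})$, proved for a sequence of dimensions by Abuya, Gargava and Zhao~\cite{AGZ} and for all large dimensions by Gargava, Gr\"obner and Simkin~\cite{GGS}. The known upper bounds, such as that of~\cite{KL}, are exponentially larger.

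These theorems say that dense packings exist. The \emph{hard sphere model} describes a random packing instead. Its one parameter is the fugacity $\lam$, which we normalize by using spheres of volume $1$. Jenssen, Joos and Perkins~\cite{JJP} proved that the expected density is at least $(1-o_d(1))\log(2/\sqrt3)\,d\,2^{-d}$ for $\lam\ge3^{-d/2}$, and deduced lower bounds on the entropy. Gil Fern\'andez, Kim, Liu and Pikhurko~\cite{GKLP} raised the constant to $\log\sqrt2$ for $\lam\ge 2^{-d/2}$. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS} recently showed that there is no phase transition below a threshold $\lam_\spec=(e/8+o_d(1))^{d/2}$. At the other extreme one can let the spheres of a known dense packing rattle, but this \emph{cell model} says nothing until $\lam=d^{(1-o_d(1))d}$. To our knowledge no bound better than $\Omega(d2^{-d})$ has been stated in between.

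This paper treats the intermediate range. We show that the expected density is at least the value predicted for the liquid, with the predicted constant, up to $\lam=d^{d/4}$. We prove the corresponding bound for the pressure up to $\lam=d^{d/2}$. Just above $d^{d/2}$ we show that a typical packing is already as dense as Klartag's lattices, up to a constant factor. We do not improve the lower bound on $\theta(d)$.

As in~\cite{JJP}, we bound the density by bounding the volume still available to a new center. That paper conditions on the configuration outside one ball, a step that is efficient only for exponentially small $\lam$. We reveal the centers in random order, and prove that balls placed one at a time, adaptively but with bounded intensity, cannot cover space faster than a Poisson process does. The proof puts martingale weights on the uncovered points, a device that goes back to Johansson~\cite{Johansson}. Their fluctuations are controlled by a Fourier estimate for the distance between two independent random points. This estimate is in the spirit of Falconer~\cite{Falconer}, and is related to the anticoncentration of inner products in~\cite{CR}.

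Our two other arguments are closer to earlier work. The bound on the pressure uses a continuous-time version of the nibble of~\cite{CJMS}, and counts packings through the entropy of its output, as is done for hypergraphs in~\cite{hyper}. (Combining the nibble with a first moment bound would give the orders of magnitude in Theorem~\ref{thm:density} and in Theorem~\ref{thm:pressure}(a), but not the constants.) The bound above $d^{d/2}$ reruns Klartag's argument to extract one more estimate, and then replaces the cells of the cell model by the Gaussian cages familiar in physics~\cite{SSW}.

Section~\ref{sec:model} defines the model and states the results. Sections~\ref{sec:density} and~\ref{sec:dense} prove the two bounds on the density. Section~\ref{sec:entropy} treats the pressure and the entropy, and ends with what remains open.

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, $\omega_d$ is the volume of the unit ball, and $\#X$ is the cardinality of $X$. Every $o_d(1)$ term tends to $0$ as $d\to\infty$, uniformly in the region, the fugacity and the density.

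\section{The hard sphere model}\label{sec:model}

By a \emph{region} we mean a bounded measurable set $S\subset\R^d$ of positive volume. A finite subset of $S$ is a \emph{packing} if the closed balls of volume $1$ centered at its points are disjoint. The hard sphere model on $S$ at fugacity $\lam$ is a Poisson process $\bX$ of intensity $\lam$ on $S$, conditioned to be a packing. Its partition function and its \emph{expected packing density} are
\[
Z_S(\lam)=\sum_{k\ge0}\lam^k\hat Z_S(k),\qquad \alpha_S(\lam)=\frac{\E\,\#\bX}{\vol(S)},
\]
where $k!\,\hat Z_S(k)$ is the volume of the set of $k$-tuples in $S^k$ that form a packing. We use two standard facts~\cite{JJP}: $\alpha_S(\lam)=\lam(\log Z_S)'(\lam)/\vol(S)$, and $\alpha_S$ is increasing.

Let $B_n$ be a ball of volume $n$. The \emph{pressure} and the \emph{entropy density} are
\[
g_d(\lam)=\lim_{n\to\infty}\frac{\log Z_{B_n}(\lam)}{n},\qquad
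f_d(\alpha)=\lim_{n\to\infty}\frac1{\alpha n}\log\frac{k!\,\hat Z_{B_n}(k)}{n^k},\quad k=\lfloor\alpha n\rfloor,
\]
for $\lam>0$ and $0<\alpha<\theta(d)$. Thus $f_d(\alpha)$ is the exponential rate, per point, of the probability that independent uniform points at density $\alpha$ form a packing. Throughout we write
\[
\ell=\log(2^d\lam),\qquad \ell_*=\tfrac12\,d\log d .
\]
The physics prediction~\cite{FP,PZ} for the liquid phase, when $\ell$ is large, is
\begin{equation}\label{eq:liquid}
\alpha\sim \ell\,2^{-d},\qquad g_d(\lam)\sim\tfrac12\ell^2\,2^{-d},\qquad f_d(\alpha)\sim-2^{d-1}\alpha .
\end{equation}
Unless a crystal intervenes, it is expected to hold up to an ideal glass transition at density $(1+o_d(1))\,d\log d\cdot2^{-d}$.

The main theorem is a lower bound matching the first formula in~\eqref{eq:liquid}.

\begin{theorem}\label{thm:density}
For every region $S\subset\R^d$ and every $\lam\ge d2^{-d}$,
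\[
\alpha_S(\lam)\ge(1-o_d(1))\,\min\Big\{\log(2^d\lam),\ \tfrac14\,d\log d\Big\}\cdot2^{-d}.
\]
\end{theorem}

The choices $\lam=3^{-d/2}$ and $\lam=2^{-d/2}$ recover the constants of~\cite{JJP} and~\cite{GKLP}. At $\lam=1$ the constant is $\log2$, and at $\lam=d^{\eps d}$ we gain a factor of order $\log d$. At still larger fugacity the density is far above the liquid value.

\begin{theorem}\label{thm:dense}
There is an absolute constant $c>0$ such that for all $0<\eps\le1$, all $d\ge d_0(\eps)$, every region $S\subset\R^d$ and every $\lam\ge d^{(1/2+\eps)d}$,
\[
\alpha_S(\lam)\ge c\,\eps\,d^2\,2^{-d}.
\]
\end{theorem}

For the pressure we obtain the liquid bound all the way to the threshold of Theorem~\ref{thm:dense}.

\begin{theorem}\label{thm:pressure}
There is an absolute constant $c_0>0$ such that the following hold for large $d$.
\begin{enumerate}
\item[(a)] If $\lam\ge d2^{-d}$, then $g_d(\lam)\ge(\frac12-o_d(1))\min\{\ell,\ell_*\}^2\cdot2^{-d}$.
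\item[(b)] For all $\lam>0$ we have $g_d(\lam)\ge c_0d^2(\ell-\ell_1)\,2^{-d}$, where
\[
\ell_1=\tfrac d2\log(16e\,d\log d)=(1+o_d(1))\ell_* .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:entropy}
Let $\alpha=V2^{-d}$ with $d\le V\le c_0d^2/2$. Then $f_d(\alpha)\ge-(1+o_d(1))\Phi(V)$, where
\[
\Phi(V)=\begin{cases} V/2 & \text{if } V\le\ell_*,\\[2pt] \ell_*-\ell_*^2/(2V) & \text{if } V\ge\ell_* .\end{cases}
\]
\end{theorem}

For comparison, the entropy bound in~\cite{JJP} is $-(1+o_d(1))V$, at $V\sim d\log(2/\sqrt3)$. Since $\Phi(V)<V/2$ for $V>\ell_*$, the entropy formula in~\eqref{eq:liquid} is false for $(\frac12+\eps)d\log d\le V\le c_0d^2/2$.

The factor $1-o_d(1)$ in Theorem~\ref{thm:density} cannot be increased, because the bound is attained when $d2^{-d}\le\lam\le\lam_\spec$.

\begin{prop}\label{prop:sharp}
If $2^{-d}\le\lam\le\lam_\spec$, then $\limsup_{n\to\infty}\alpha_{B_n}(\lam)\le(\ell+1)2^{-d}$.
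\end{prop}

In the proofs we use different units. We rescale space so that two centers conflict when their distance is at most $1$. We write $|U|=\vol(U)/\omega_d$, and $dx$ denotes this normalized measure. Integrals, densities and covolumes refer to it. The closed unit ball $B(x)$ around $x$ then has $|B(x)|=1$. In these units the fugacity is $z=2^d\lam=e^\ell$, and $\E\,\#\bX=V|S|$ with $V=2^d\alpha_S(\lam)$. The limit of $\log Z_S/|S|$ along large balls is $G(\ell):=2^dg_d(\lam)$.

\section{A lower bound on the expected packing density}\label{sec:density}

Consider a random finite set of pairs $(x,t)\in S\times[0,T]$, each read as a center arriving at $x$ at time $t$. Let $(\mathcal F_t)$ be its natural filtration. The process has \emph{intensity} $\rho$ if $\rho_t(x)$ is predictable and
\[
\E\sum_{(x,t)}H_t(x)=\E\int_0^T\!\!\int H_t(x)\rho_t(x)\,dx\,dt
\]
for all bounded predictable $H$; see~\cite{Bremaud}. Our intensities are bounded, and we put $\rho=0$ outside $S$. Let $F_t$ be the set of points of $S$ not covered by the balls $B(x)$ that have arrived by time $t$, and set
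\[
u_t(v)=\int_{B(v)}\rho_t,\qquad a_t(v)=\int_0^tu_s(v)\,ds .
\]
A point $v\in F_{t-}$ is covered at rate $u_t(v)$. So for $v\in S$ and any adapted, uniformly Lipschitz process $\Psi$ with $\Psi_0=1$,
\begin{equation}\label{eq:basic}
\E\big[\one_{v\in F_t}\Psi_t\big]=1+\E\int_0^t\one_{v\in F_s}\big(\dot\Psi_s-u_s(v)\Psi_s\big)\,ds .
\end{equation}

\begin{lemma}\label{lem:reveal}
Give the centers of the hard sphere model independent uniform arrival times in $[0,1]$. The resulting process has intensity $\rho_t(x)=z\,\pr(x\in F_1\mid\mathcal F_{t-})\le z$. In particular $V|S|=z\,\E|F_1|$.
\end{lemma}

\begin{proof}
The process is a Poisson process of intensity $z$ on $S\times[0,1]$, conditioned to form a packing. A pair $(x,t)$ can be added to a packing exactly when $x\in F_1$, and adding it does not change a predictable $H_t(x)$. The Mecke formula therefore gives $\E\sum H_t(x)=z\,\E\iint H_t(x)\one_{x\in F_1}\,dx\,dt$. Condition on $\mathcal F_{t-}$ for the first claim, and take $H=1$ for the second.
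\end{proof}

The bound $\rho\le z$ is the only property of the process used in the next proposition, which is the main step.

\begin{prop}\label{prop:cover}
Let $0<\eps<1/2$ and $d\ge d_0(\eps)$. Let $z,\Lambda\ge1$ satisfy
\begin{equation}\label{eq:range}
z\,e^{\Lambda}\le d^{(1/2-\eps)d}.
\end{equation}
Suppose that a process on $S\times[0,1]$ has intensity at most $z$, and that its expected number of points is at most $(1-\eps)\Lambda|S|$. Then $\E|F_1|\ge\frac\eps2\,e^{-\Lambda}|S|$.
\end{prop}

We prepare the proof with three lemmas. Let $B'(x)$ be the closed ball around $x$ of radius $r'=(1-14\log d/d)^{1/2}$, so that $|B'(x)|\le d^{-7}$. The first lemma says that two independent, moderately spread out points cannot often be within distance $1$ unless they are also often within distance $r'$.

\begin{lemma}\label{lem:fourier}
Let $0<\eps<1/2$. There is $C_\eps$ such that the following holds for $d\ge d_0(\eps)$. If $\mathbf x,\mathbf y\in\R^d$ are independent, with densities $\varphi,\psi$ satisfying $\|\varphi\|_\infty\|\psi\|_\infty\le d^{(1/2-\eps)d}$, then
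\[
\pr(\|\mathbf x-\mathbf y\|\le1)\le C_\eps\,\pr(\|\mathbf x-\mathbf y\|\le r')+d^{-6}.
\]
\end{lemma}

\begin{proof}
In this proof only, we use ordinary Lebesgue measure, for which the densities are $\varphi_1=\varphi/\omega_d$ and $\psi_1=\psi/\omega_d$. Let $Y=\frac d2\|\mathbf x-\mathbf y\|^2$ and $\chi(\xi)=\E e^{i\xi Y}$. Fix $\xi\ne0$, and put
\[
h(x)=\varphi_1(x)e^{i\xi d\|x\|^2/2},\qquad \hat h(\zeta)=\int h(x)e^{-2\pi i\langle x,\zeta\rangle}.
\]
Expanding the square in $Y$ gives $|\chi(\xi)|\le\E\,|\hat h(\frac{\xi d}{2\pi}\mathbf y)|$. For $q\ge2$, Jensen's inequality and a change of variables give
\[
|\chi(\xi)|^q\le\|\psi_1\|_\infty\Big(\frac{2\pi}{|\xi|d}\Big)^d\|\hat h\|_q^q .
\]
Let $1/p+1/q=1$. The sharp Hausdorff--Young inequality~\cite{Beckner} states that $\|\hat h\|_q\le(p^{1/p}q^{-1/q})^{d/2}\|h\|_p$. We have $p^{q/p}\le e$, and $\|h\|_p^q\le\|\varphi_1\|_\infty$ because $\varphi_1$ is a probability density. So $\|\hat h\|_q^q\le(e/q)^{d/2}\|\varphi_1\|_\infty$. Also $\omega_d\ge(2/\sqrt d)^d$, as the unit ball contains a cube of side $2/\sqrt d$. Since $\pi\sqrt e/2<3$, we obtain
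\[
|\chi(\xi)|^q\le\Big(\frac{\Xi}{3|\xi|\sqrt q}\Big)^d,\qquad \Xi:=9d^{1/2-\eps}.
\]
For $|\xi|\le\Xi/\sqrt2$ take $q=\Xi^2/\xi^2$, which gives $|\chi(\xi)|\le\exp(-\xi^2d^{2\eps}/81)$. For larger $|\xi|$ take $q=2$. With $m=\lceil7/\eps\rceil$ it follows that
\[
\int_\R|\xi|^{m-1}|\chi(\xi)|\,d\xi\le O_\eps(d^{-\eps m})+2\,\Xi^m3^{-d/2}=O_\eps(d^{-7}).
\]
By Fourier inversion, the distribution function $H$ of $Y$ is $m$ times differentiable, with $\|H^{(m)}\|_\infty=O_\eps(d^{-7})$. Its $m$th finite difference with step $\delta=7\log d$ therefore satisfies
\[
\Big|\sum_{j=0}^m(-1)^j\binom mjH\big(\tfrac d2-j\delta\big)\Big|\le\delta^m\|H^{(m)}\|_\infty\le d^{-6}.
\]
Since $H$ is increasing, $H(\frac d2)\le2^mH(\frac d2-\delta)+d^{-6}$. This is the claim with $C_\eps=2^m$.
\end{proof}

We turn this into a bound on the rate of quadratic variation of the weight of a set.

\begin{lemma}\label{lem:variance}
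Assume~\eqref{eq:range} and $d\ge d_0(\eps)$, and let $d^{-7}\le b\le1$. Let $0\le\rho\le z$ and $0\le w\le e^\Lambda$ be integrable, with $\int w\le2b$. Put $J(x)=\int_{B(x)}w$ and $J'(x)=\int_{B'(x)}w$. Then
\[
\int\rho J^2\le b\,d^{-5}\int\rho J+b\,d\int\rho J'+4b^2e^{-d}.
\]
\end{lemma}

\begin{proof}
Let $K=\{J>bd^{-5}\}$, $R=\int_K\rho$ and $M=\int w$. Since $J\le2b$,
\[
\int\rho J^2\le bd^{-5}\int\rho J+2b\int_K\rho J .
\]
If $R\le e^{-d}$, the last term is at most $4b^2e^{-d}$. Otherwise $K$ is nonempty, so $M\ge d^{-12}$. The probability densities $w/M$ and $\rho\one_K/R$ then have supremum norms with product at most $ze^\Lambda d^{12}e^d\le d^{(1/2-\eps/2)d}$. By Lemma~\ref{lem:fourier},
\[
\int_K\rho J\le C_{\eps/2}\int\rho J'+d^{-6}MR .
\]
The definition of $K$ gives $d^{-6}MR\le2bd^{-6}R\le\frac2d\int_K\rho J$. Hence $\int_K\rho J\le2C_{\eps/2}\int\rho J'\le\frac d2\int\rho J'$ for large $d$.
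\end{proof}

The third lemma is a standard exponential inequality for processes that jump only downward.

\begin{lemma}\label{lem:exp}
Take a process on $S\times[0,T]$ with bounded intensity $\rho$. Let $J_t(x)\ge0$ and $D_t$ be bounded and predictable, and let $M$ be an adapted right-continuous process with
\begin{equation}\label{eq:M}
M_t\le M_0+\int_0^t\Big(\int\rho_sJ_s-D_s\Big)ds-\sum_{(x,s):\,s\le t}J_s(x).
\end{equation}
Let $\mu,\beta,y>0$, and let $\tau$ be a stopping time such that $\frac{\mu^2}2\int\rho_sJ_s^2\le\mu D_s+\beta$ for $s\le\tau$. Then
\[
\pr\big(M_t\ge M_0+y\text{ for some }t\le\min\{\tau,T\}\big)\le e^{\beta T-\mu y}.
\]
\end{lemma}

\begin{proof}
The process
\[
N_t=\exp\Big(-\mu\sum_{(x,s):\,s\le t}J_s(x)+\int_0^t\!\!\int\rho_s\big(1-e^{-\mu J_s}\big)\,ds\Big)
\]
is a martingale of mean $1$. Since $e^{-r}-1+r\le r^2/2$ for $r\ge0$, we have $\exp(\mu(M_t-M_0)-\beta t)\le N_t$ for $t\le\tau$. Apply Doob's maximal inequality.
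\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Define $u'_t(v)$ and $a'_t(v)$ like $u_t(v)$ and $a_t(v)$, with $B'$ in place of $B$. Give $v\in S$ the weight
\[
w_t(v)=\one\{v\in F_t,\ a_t(v)<\Lambda\}\,\exp\big((1-d^{-2})a_t(v)-d^4a_t'(v)\big)\le e^\Lambda,
\]
and put $w_t=0$ outside $S$. Without the cutoff and the terms in $d^{-2}$ and $d^4$, the weight would be a martingale. Those two terms will absorb the first two terms in Lemma~\ref{lem:variance}.

We first show that no fixed set becomes too heavy. We claim that if $|U|\le b$ and $d^{-7}\le b\le1$, then
\begin{equation}\label{eq:tail}
\pr\Big(\int_Uw_t\ge(1+\tfrac1d)b\text{ for some }t\le1\Big)\le e^{1-d^2}.
\end{equation}
Let
\[
M_t=\int_Uw_t,\qquad J_t(x)=\int_{U\cap B(x)}w_{t-},\qquad J_t'(x)=\int_{U\cap B'(x)}w_{t-} .
\]
The weight $w_t(v)$ has logarithmic derivative $(1-d^{-2})u_t(v)-d^4u_t'(v)$ until it drops to zero, which happens when $v$ is covered or $a_t(v)$ reaches $\Lambda$. By Fubini's theorem $\int_Uw_{t-}u_t=\int\rho_tJ_t$, and likewise with primes. So~\eqref{eq:M} holds with
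\[
D_t=d^{-2}\int\rho_tJ_t+d^4\int\rho_tJ_t' .
\]
Let $\tau$ be the first time that $M_t\ge(1+1/d)b$, and let $\mu=d^3/b$. For $t\le\tau$, Lemma~\ref{lem:variance} applies to $w_{t-}\one_U$ and gives
\[
\frac{\mu^2}2\int\rho_tJ_t^2\le\frac\mu2D_t+2d^6e^{-d}\le\mu D_t+1 .
\]
Since $M_0\le b$, Lemma~\ref{lem:exp} with $y=b/d$ proves~\eqref{eq:tail}.

Next we bound the rate at which weight is covered. Put
\[
I=\E\int_0^1\!\!\int w_t(v)u_t(v)\,dv\,dt=\int_0^1\!\!\int_S\E\Big[\rho_t(x)\int_{B(x)}w_t\Big]dx\,dt,
\]
and define $I'$ in the same way from $u'$ and $B'$. For each $x$, apply~\eqref{eq:tail} to $B(x)$ with $b=1$ and to $B'(x)$ with $b=d^{-7}$. The exceptional event contributes at most $ze^\Lambda e^{1-d^2}\le d^{-7}$ to the inner expectation. Since $\E\iint\rho\le(1-\eps)\Lambda|S|$,
\begin{equation}\label{eq:I}
I\le\big((1+\tfrac1d)(1-\eps)\Lambda+d^{-7}\big)|S|,\qquad I'\le3d^{-7}\Lambda|S| .
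\end{equation}

Finally, apply~\eqref{eq:basic} to
\[
\Psi_t=\big(1-a_t(v)/\Lambda\big)_+\exp\big((1-d^{-2})a_t(v)-d^4a_t'(v)\big)\le e^\Lambda .
\]
For almost every $t$,
\[
\one_{v\in F_t}\big(\dot\Psi_t-u_t(v)\Psi_t\big)\ge-w_t(v)\big((\Lambda^{-1}+d^{-2})u_t(v)+d^4u_t'(v)\big).
\]
Integrating over $v\in S$, and using~\eqref{eq:I} and $1\le\Lambda\le d\log d$, we obtain
\[
e^\Lambda\,\E|F_1|\ge|S|-(\Lambda^{-1}+d^{-2})I-d^4I'\ge(\eps-o_d(1))|S| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix a small $\eta>0$. Since $\alpha_S$ is increasing, we may assume that $\log d\le\ell\le\frac14(1-\eta)d\log d$, at the cost of a factor $1-\eta$ in the bound. Put $\Lambda=(1-\eta)\ell$, so that~\eqref{eq:range} holds with $\eps=\eta/2$. If $V\le(1-\eta)\Lambda$, then Lemma~\ref{lem:reveal} and Proposition~\ref{prop:cover} give
\[
V=z\,\frac{\E|F_1|}{|S|}\ge\frac\eta4\,e^{\eta\ell}>\ell
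\]
for large $d$, a contradiction. So $V\ge(1-\eta)^2\ell$, and $\eta$ was arbitrary.
\end{proof}

The same process gives the matching upper bound at small fugacity.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $\kappa=1/(2^d\lam_\spec)$, so that $\kappa z\le1$. By the definition of $\lam_\spec$ in~\cite{GJMPPS}, the quadratic form
\[
\mathcal Q(h)=\iint_{\|x-y\|\le1}h(x)h(y)\,dx\,dy+\kappa\int h^2
\]
is positive semidefinite. Let $S=B_n$ and $S^+=S+B(0)$, and use the process of Lemma~\ref{lem:reveal}. The Cauchy--Schwarz inequality for $\mathcal Q$, applied to $\rho_t$ and $\one_{S^+}$, gives $\mathcal Q(\rho_t)\ge(\int\rho_t)^2/|S^+|$. Moreover $\kappa\int\rho_t^2\le\int\rho_t$ and $\E\int\rho_t=V|S|$. Therefore
\[
\E\int\rho_tu_t\ge V^2|S|^2/|S^+|-V|S| .
\]
Let $p(v)=\pr(v\in F_1)$. By~\eqref{eq:basic} we have $\E[\one_{v\in F_1}e^{a_1(v)}]=1$, and so Jensen's inequality gives
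\[
z\,p(v)\log\frac1{p(v)}\ge z\,\E\big[\one_{v\in F_1}a_1(v)\big]=\int_0^1\E[\rho_t(v)u_t(v)]\,dt .
\]
The mean of $p$ over $S$ is $V/z$, so by concavity the left side has integral at most $V|S|\log(z/V)$. Hence $V|S|/|S^+|+\log V\le\ell+1$. This implies the claim, since $|S|/|S^+|\to1$ as $n\to\infty$.
\end{proof}

\section{The expected packing density above fugacity $d^{d/2}$}\label{sec:dense}

Any random packing gives a lower bound on the partition function.

\begin{lemma}\label{lem:jensen}
Let $\bY$ be a random packing in $S$ whose law has density $p$ with respect to $\sum_k\frac1{k!}dx_1\cdots dx_k$. Then $\log Z_S\ge\E[\ell\,\#\bY-\log p(\bY)]$. The same holds if the centers carry marks in a probability space, with $dx$ replaced by the product measure.
\end{lemma}

\begin{proof}
We have $Z_S\ge\E[z^{\#\bY}/p(\bY)]$. Apply Jensen's inequality.
\end{proof}

We will take $\bY$ to be a Gaussian perturbation of a dense lattice. For this the lattice must not have too many nearly minimal vectors, and density alone does not ensure that. The first two conclusions below are Klartag's theorem~\cite{Klartag}. The proof is also his, written in a multiplicative form that gives the third conclusion.

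\begin{prop}\label{prop:lattice}
There is an absolute constant $C$ such that for all large $d$ some lattice $L\subset\R^d$ has covolume at most $Cd^{-2}$, has $\|y\|\ge1$ for all $y\in L\setminus\{0\}$, and satisfies
\[
\sum_{y\in L\setminus\{0\}}\|y\|^{-2d}\le Cd^2 .
\]
\end{prop}

\begin{proof}
Let $L_0$ be a Haar random lattice of covolume $1$. Siegel's theorem~\cite{Siegel} states that $\E\sum_{x\in L_0\setminus\{0\}}h(x)=\int h$ for measurable $h\ge0$. The number of nonzero points of $L_0$ in $B(0)$ is even and has mean $1$. So the event $\mathcal E$ that there are none has probability at least $1/2$.

On $\mathcal E$ we evolve a positive definite matrix $A_t$ from the identity. Write $Q_t(x)=\langle A_tx,x\rangle$, and call $x\in L_0$ a \emph{contact} if $Q_t(x)=1$. Give the symmetric matrices the Hilbert--Schmidt inner product, and let $W$ be a standard Brownian motion in this space, independent of $L_0$. Let $\pi_t$ be the projection onto the orthogonal complement of the matrices $A_t^{1/2}xx^{\mathsf T}A_t^{1/2}$, where $x$ ranges over the contacts. Set
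\[
dA_t=A_t^{1/2}\,\pi_t(dW_t)\,A_t^{1/2}.
\]
For a fixed set of contacts the rank of $\pi_t$ is constant, so the coefficients are smooth functions of $A_t$. We solve the equation until a new contact appears, and then restart. Contacts persist, so $Q_t\ge1$ on $L_0\setminus\{0\}$. By It\^o's formula,
\begin{equation}\label{eq:logdet}
\log\det A_t=m_t-\frac12\int_0^t\operatorname{rank}\pi_s\,ds,
\end{equation}
where $m$ is a martingale with quadratic variation at most $d\cdot t$. Also $\tr A_t$ is a nonnegative local martingale. Hence on bounded time intervals $A_t$ almost surely stays in a compact set of positive definite matrices. There are then only finitely many restarts, and the process is defined for all time.

Given $L_0$, each $Q_t(x)$ is a local martingale whose quadratic variation grows at rate at most $Q_t(x)^2$. By a time change, $\log Q_t(x)=\log\|x\|^2+\beta_{\sigma(t)}-\sigma(t)/2$, where $\beta$ is a standard Brownian motion and $\sigma(t)\le t$. The reflection principle gives
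\[
\pr(Q_t(x)\le q\mid L_0)\le\pr\big(\|x\|^2\le q\,e^{t/2+\sqrt t\,|\gamma|}\big),
\]
with $\gamma$ a standard Gaussian. Let $N_t(q)$ be the number of nonzero $x\in L_0$ with $Q_t(x)\le q$, and let $T=16d^{-2}\log d$. By Siegel's theorem, for $t\le T$,
\[
\E[N_t(q)\mid\mathcal E]\le2q^{d/2}e^{dt/4}\,\E e^{d\sqrt t|\gamma|/2}\le6q^{d/2}e^{d^2t/8}.
\]
So, given $\mathcal E$, the quantities
\[
\int_0^TN_t(1)\,dt\qquad\text{and}\qquad\sum_{x\in L_0\setminus\{0\}}Q_T(x)^{-d}=d\int_1^\infty N_T(q)q^{-d-1}\,dq
\]
have means at most $48$ and $12d^2$. The variance of $m_T$ is $o_d(1)$. With positive probability, therefore, the two quantities are at most $192$ and $48d^2$, and $m_T\le1$. Since $\operatorname{rank}\pi_t\ge d^2/2-N_t(1)$, equation~\eqref{eq:logdet} then gives $\log\det A_T\le97-4\log d$. Take $L=A_T^{1/2}L_0$.
\end{proof}

\begin{prop}\label{prop:cage}
There is an absolute constant $c_0>0$ such that for all large $d$, every region $S$ and every $\ell$, we have $\log Z_S\ge c_0d^2(\ell-\ell_1)|S|$.
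\end{prop}

\begin{proof}
We may assume $\ell\ge\ell_1$. Take a uniformly random translate of $(1+1/d)L$, and call its points \emph{sites}. Displace each site by an independent Gaussian vector whose coordinates have variance $s^2=1/(16d^2\log d)$.

Consider two sites that differ by $(1+1/d)y$ with $y\in L\setminus\{0\}$, and write their distance as $1+t$. Then $t\ge1/d$ and $t\ge\log\|y\|$. The displaced points conflict only if their relative displacement along $y$, which has variance $2s^2$, is at most $-t$. This has probability at most
\[
\exp\big(-4(dt)^2\log d\big)\le\exp(-3\log d-2dt)\le d^{-3}\|y\|^{-2d}.
\]
By Proposition~\ref{prop:lattice}, a given point has a conflict with probability $O(1/d)$. It moves by $1/2$ or more with probability at most $4ds^2=o_d(1)$. Delete all points of these two kinds. What remains is a translation invariant random packing with at least $c_0d^2$ points per unit measure on average. Let $\bY$ be its intersection with $S$.

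Given the translate, each point of $\bY$ determines its site. So the density of $\bY$ at a configuration of $k$ points is at most the $k$th power of the largest value of the Gaussian density. In our units that value is $\omega_d(2\pi s^2)^{-d/2}$, which is at most $e^{\ell_1}$ because $\omega_d\le(2\pi e/d)^{d/2}$. The bound survives averaging over the translate. Lemma~\ref{lem:jensen} gives $\log Z_S\ge(\ell-\ell_1)\,\E\,\#\bY$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By monotonicity we may take $\lam=d^{(1/2+\eps)d}$. Then $\ell\le2d\log d$ and $\ell-\ell_1\ge\frac\eps2d\log d$ for large $d$. As a function of $\ell$, the density $V$ is increasing, and $V(\ell)\le e^\ell$ by Lemma~\ref{lem:reveal}. Hence
\[
c_0d^2(\ell-\ell_1)\le\frac{\log Z_S}{|S|}=\int_{-\infty}^\ell V(s)\,ds\le1+\ell\,V(\ell),
\]
which gives $V(\ell)\ge c_0\eps d^2/5$.
\end{proof}

\section{Lower bounds on the pressure and the entropy density}\label{sec:entropy}

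Integrating Theorem~\ref{thm:density} gives Theorem~\ref{thm:pressure}(a) for $\ell\le\ell_*/2$. To reach $\ell_*$ we build a packing whose intensity is the weight itself. The intensity then has small codegrees, and this replaces Lemma~\ref{lem:fourier}.

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Part (b) follows from Proposition~\ref{prop:cage}. For (a), fix a small $\eta>0$. Since $G$ is increasing, we may assume $\log d\le\ell\le(\frac12-\eta)d\log d$. Put $\Lambda=(1-2\eta)\ell$, so that $(1+\eta)\Lambda\le\ell-\log\Lambda$ for large $d$. Let $S$ be a cube of side $d^2$. Define a process on $S\times[0,\Lambda]$ by
\[
\rho_t=w_{t-},\qquad w_t(v)=\one_{v\in F_t}\exp\Big(\int_0^t\min\{u_s(v),1+\eta\}\,ds\Big).
\]
Between arrivals this is a differential equation in $L^\infty(S)$ with locally Lipschitz right side, and $w_t\le e^{(1+\eta)t}\le z$. So the process is well defined. Its centers form a packing, because each arrives in $F_{t-}$.

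We show that the minimum in the exponent is almost never active. Let $r=d^{-1/2+\eta/2}$ and $\kappa=d^{-10}$, and take an $e^{-d^2}$-net of $S$ with at most $e^{2d^3}$ points. We use two kinds of \emph{test sets} $U$, each with a budget $b$:
\begin{itemize}
\item balls $B(x)$ with $x$ in the net, for which $b=1$;
\item lenses $B(x)\cap B(y)$ with $x,y$ in the net and $\|x-y\|\ge r/2$, for which $b=\kappa$.
\end{itemize}
Such a lens lies in a ball of radius $(1-r^2/16)^{1/2}$, which has measure at most $\exp(-d^\eta/32)$. So $|U|\le b$ in both cases. Let $\tau$ be the first time that some test set has $\int_Uw_t\ge(1+\eta/2)b$.

Moving a center by $e^{-d^2}$ changes its ball by a set of weight at most $3dze^{-d^2}=o(\kappa)$. So for $t\le\tau$ and $v,v'\in S$,
\[
u_t(v)\le1+\eta,\qquad\text{and}\qquad\int_{B(v)\cap B(v')}\rho_t\le2\kappa\quad\text{if }\|v-v'\|\ge r .
\]
Any ball of radius $r$ has weight at most $zr^d\le d^{-\eta d/2}$. Fix a test set $U$, and put $J_t(x)=\int_{U\cap B(x)}w_{t-}$. For $t\le\tau$,
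\[
\int\rho_tJ_t^2=\int_U\!\int_Uw_{t-}(v)\,w_{t-}(v')\Big(\int_{B(v)\cap B(v')}\rho_t\Big)dv\,dv'\le8\kappa b^2+4b\,d^{-\eta d/2}\le9\kappa b^2 .
\]
The process $M_t=\int_Uw_t$ satisfies~\eqref{eq:M} with $D=0$. Apply Lemma~\ref{lem:exp} with $\mu=d^5/b$, $\beta=5$ and $y=\eta b/2$, and take a union bound over the test sets. This gives $\pr(\tau\le\Lambda)\le e^{-d^4}$. By~\eqref{eq:basic}, for $v\in S$ and $t\le\Lambda$,
\begin{equation}\label{eq:mass}
\E\,w_t(v)=1-\E\int_0^tw_s(v)\big(u_s(v)-1-\eta\big)_+\,ds\ge1-\Lambda z^2e^{-d^4}=1-o_d(1).
\end{equation}

Regard the arrival times as marks in $[0,\Lambda]$, with the probability measure $dt/\Lambda$. The density of the process at $\{(x_i,t_i)\}$ is
\[
\exp\Big(-\int_0^\Lambda\!\!\int\rho_t\,dt\Big)\prod_i\Lambda\rho_{t_i}(x_i)\le\prod_i\Lambda e^{(1+\eta)t_i}.
\]
By Lemma~\ref{lem:jensen} and~\eqref{eq:mass},
\[
\log Z_S\ge\int_0^\Lambda\big(\ell-\log\Lambda-(1+\eta)t\big)\,\E\Big[\int w_t\Big]dt\ge(1-o_d(1))\frac{\Lambda^2}2|S| .
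\]
Translates of $S$ separated by corridors of width $2$ do not interact, and they fill a fraction $(1+2d^{-2})^{-d}=1-o_d(1)$ of space. So $G(\ell)\ge(1-o_d(1))\Lambda^2/2$. Since $\eta$ was arbitrary, (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The packing built in the proof of Proposition~\ref{prop:cage} shows that $\alpha<\theta(d)$. We use the equivalence of ensembles~\cite[Section~3.4]{Ruelle}, which states that for $0<\alpha<\theta(d)$,
\[
\lim_{n\to\infty}\frac1n\log\hat Z_{B_n}(\lfloor\alpha n\rfloor)=\inf_{\lam>0}\big(g_d(\lam)-\alpha\log\lam\big).
\]
With Stirling's formula this becomes
\[
f_d(\alpha)=\log V-1-\sup_{\ell\in\R}\big(\ell-G(\ell)/V\big).
\]
As $\log V\ge1$, it suffices to bound the supremum. Fix a small $\eta>0$, put $\ell_2=(1+\eta)\ell_*$, and note that $\Phi(V)=\max_{0\le s\le\ell_*}(s-s^2/(2V))$.

If $\ell\le\log d$, then $\ell-G(\ell)/V\le\log d\le\Phi(V)$, because $G\ge0$ and $V\ge d$.

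If $\log d\le\ell\le\ell_2$, then Theorem~\ref{thm:pressure}(a) gives $G(\ell)\ge(1-3\eta)\ell^2/2$. Substituting $s=(1-3\eta)\ell\le\ell_*$, we find
\begin{equation}\label{eq:legendre}
\ell-\frac{G(\ell)}V\le\ell-\frac{(1-3\eta)\ell^2}{2V}\le\frac{\Phi(V)}{1-3\eta}.
\end{equation}

If $\ell\ge\ell_2$, then Theorem~\ref{thm:pressure}(b) and $V\le c_0d^2/2$ give, for large $d$,
\[
G(\ell)\ge V(\ell-\ell_1)+\tfrac12c_0d^2(\ell_2-\ell_1)\ge V(\ell-\ell_2)+\ell_2^2 .
\]
So $\ell-G(\ell)/V\le\ell_2-\ell_2^2/V$, and the second inequality of~\eqref{eq:legendre} at $\ell_2$ bounds this by $\Phi(V)/(1-3\eta)$. Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Comparison with the cell model, and what remains open}

Start from a packing of density $V_02^{-d}$, dilate it by $1+2\delta$, and let each center move in a ball of radius $\delta$. This is the cell model, and it gives
\begin{equation}\label{eq:cell}
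G(\ell)\ge V_0(1+2\delta)^{-d}\big(\ell-d\log(1/\delta)\big).
\end{equation}
When $V_0$ is polynomial in $d$, the bound is negligible unless $\delta=O(\log d/d)$. It therefore needs $\ell\ge(1-o_d(1))d\log d$, and the resulting entropy bound is $-(1+o_d(1))d\log d$. Proposition~\ref{prop:cage} halves both quantities. The reason is that a random displacement of length $d^{-1/2}$ has a component of only about $1/d$ towards any given neighbor. For $\lam\ge d^{(1+\eps)d}$, the cell model applied to the lattices of~\cite{GGS} is better than Theorem~\ref{thm:dense} by a factor of order $\log\log d$.

Charbonneau, Morse, Perkins and Zamponi~\cite{CMPZ} predict freezing at $V\sim d\log d$ if the densest crystals have polynomial $V_0$, on the assumption that the cell model describes the crystal. Theorem~\ref{thm:entropy} shows that the equilibrium entropy leaves the liquid branch by $V\sim\frac12d\log d$ at the latest. At $V=d\log d$ it is at least $-(\frac38+o_d(1))d\log d$, whereas the liquid value is $-\frac12d\log d$. This says nothing about a metastable liquid, and it does not prove that there is a phase transition.

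Two gaps remain. First, we expect Theorem~\ref{thm:density} to hold with $\frac12$ in place of $\frac14$, but we have not proved this. For $d^{d/4}\le\lam\le d^{d/2}$ our bound on the density may lose up to a factor $2$ against~\eqref{eq:liquid}, and we obtain the predicted constant only in the integrated form of Theorem~\ref{thm:pressure}(a). The obstacle is~\eqref{eq:range}, in which $z$ and $e^\Lambda$ share one budget.

Second, we have no matching upper bounds above $\lam_\spec$. By~\eqref{eq:cell}, an upper bound $V=O(\ell)$ for large balls, at any fugacity with $\ell/d\to\infty$ and $\ell\le\ell_*$, would imply $\theta(d)\le2^{-d+o(d)}$. It would therefore settle the sphere packing problem on the exponential scale.

\end{document}
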